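\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{microtype}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\leven}{\mathcal{L}_{even}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\adj}{adj}

\title{Weakly-unambiguous Parikh automata and counting modulo 2}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Weakly-unambiguous Parikh automata and counting modulo 2}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{Parikh automata, ambiguity, inclusion problem, polynomial identities, Cartier operators}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study weakly-unambiguous Parikh automata by counting their runs modulo~2. Bostan, Carayol, Koechlin and Nicaud proved that non-inclusion between two such automata always has a witness of at most doubly exponential length, through a quantitative analysis of holonomic series. We give a short, self-contained proof of this theorem, with no differential equation and no estimate on the size of coefficients. We first show that some witness is a product of few powers of short words. We then bound the exponents by a halving argument. The identity behind the first step also proves, in a few lines, the inherent weak-ambiguity of their example with an algebraic generating series.
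\end{abstract}

\section{Introduction}

This article is about the inclusion problem for Parikh automata that have at most one accepting run per word. A Parikh automaton (PA for short)~\cite{KR03} is a finite automaton that adds up vectors along its run and tests the total against a semilinear set. These automata have the expressive power of reversal bounded counter machines, for which inclusion is undecidable~\cite{Ibarra78}.

Unambiguity helps because words can then be counted by counting runs. Stearns and Hunt~\cite{SH85} exploited this for finite automata. Castiglione and Massazza~\cite{CM17} did the same for the class RCM, whose generating series are holonomic, and showed that inclusion is decidable there. Bostan, Carayol, Koechlin and Nicaud~\cite{BCKN} identified RCM with the class of languages of \emph{weakly-unambiguous} PA, and made the decidability result quantitative. For two such automata $\AA$ and $\BB$, call a word of $L(\AA)\setminus L(\BB)$ a \emph{witness}. They proved that if there is a witness, then there is one of length at most
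\[
2^{2^{O(d^2\log(dM))}},
\]
where $d$ is the sum of the dimensions and $M$ measures the size of the input. We take this to be the main theorem of~\cite{BCKN}, as it is the goal of its longest technical development.

Their proof, the only one we know of, derives a recurrence for the number of witnesses of each length. To do so, it tracks the order, the degrees and the coefficients of differential equations through four operations. The first is a Hadamard product, handled by Lipshitz's elimination~\cite{Lipshitz88} together with determinant bounds. It is followed by a specialization, by a difference, handled with bounds of Kauers~\cite{Kauers14}, and by the conversion into a recurrence.

\medskip

Our first contribution is a proof of this theorem that needs none of these operations (Theorem~\ref{thm:inclusion}). We work over $\FF$, where coefficients cannot grow and where squaring is additive. The obstacle is that witnesses may cancel each other modulo~2. We remove it by showing that the lexicographically least witness of a given length has the form $u_1^{e_1}\cdots u_h^{e_h}$, with few and short words $u_i$. Giving each $u_i$ its own variable then rules out all cancellation, and a dimension count bounds the exponents. The resulting length bound is $2^{2^{O(d^2\log M)}}$.

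Our second contribution concerns the language $\leven$, which shows in~\cite{BCKN} that a PA language with a holonomic series can be inherently weakly-ambiguous. The proof given there combines decompositions of runs with Ramsey's theorem. We replace it by a parity count of permutations (Theorem~\ref{thm:leven}). The equivalences between models established in~\cite{BCKN} are neither used nor revisited here.

\medskip

The ingredients have well-known sources, although we prove everything that we use. Lemma~\ref{lem:exchange} is the Capelli identity for matrices (see~\cite{Rowen80}). Passing from such an identity to products of powers by means of least words is the idea of Shirshov's height theorem~\cite{Shirshov57}, which Restivo and Reutenauer applied to languages and rational series~\cite{RR85}. Our count of decreasing sequences is in the spirit of the use of Dilworth's theorem by Latyshev and by Belov and Kharitonov (see~\cite{BK12}). Their general bound on the number of powers is not polynomial; ours is, for fixed $d$, because a least witness has few distinct factors. Lemma~\ref{lem:periodic} is a finite form of the Morse--Hedlund theorem~\cite{MH38}. Lemma~\ref{lem:halving} is the classical argument with Cartier operators~\cite{Christol79,DL87}; see~\cite{ABC26} for recent sharp versions. Finally, Makarov~\cite{Makarov21} counted modulo~2 on bounded languages to prove the inherent ambiguity of context-free languages. To our knowledge, these tools had not been applied to the inclusion problem for PA.

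\section{Primer on Parikh automata and constant terms}
\label{sec:primer}

In this section, we fix the notation and express acceptance as the constant term of a series.

\subsection{Automata and their size}

We use the conventions of~\cite{BCKN}. A \emph{Parikh automaton} of dimension $d\geq1$ is a tuple $\AA=(\Sigma,Q,q_I,F,C,\Delta)$. It has a finite set of states $Q$, an initial state $q_I$, final states $F$, a semilinear constraint $C\subseteq\NN^d$, and a finite set of transitions $\Delta\subseteq Q\times(\Sigma\times\NN^d)\times Q$. A run reads the concatenation of the letters of its transitions, and its \emph{vector} is the sum of their vectors. It is \emph{accepting} if it leads from $q_I$ to $F$ and its vector lies in $C$. The automaton is \emph{weakly-unambiguous} if no word has two accepting runs.

As in~\cite{BCKN}, the constraint is given by an \emph{unambiguous presentation} $C=\biguplus_{i=1}^p(\vect c_i+P_i^*)$. This means that each element of $C$ is, in exactly one way, the sum of some $\vect c_i$ and of an $\NN$-linear combination of the finite set $P_i$. We put $|\AA|=|Q|+|\Delta|+p+\sum_i|P_i|$. We let $\|\AA\|_\infty$ be the largest coordinate occurring in $\Delta$, the $\vect c_i$ and the $P_i$, or $1$ if all these vectors are null.

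\subsection{Representations modulo 2}

Let $\LL$ be the ring obtained from $\FF[[y_1,\ldots,y_d]]$ by inverting $y_1,\ldots,y_d$. We write $\vect y^{\vect v}=y_1^{v_1}\cdots y_d^{v_d}$, and $\CT(G)$ for the coefficient of $\vect y^{\vect 0}$ in $G$. The \emph{maxdegree} of a Laurent polynomial, or of a matrix of Laurent polynomials, is the largest absolute value of an exponent occurring in it. The maxdegree of a product is at most the sum of the maxdegrees.

\begin{definition}
A \emph{representation of size $N$} of a language $\mathcal L\subseteq\Sigma^*$ consists of a row $\alpha\in\FF^N$, a column $\gamma\in\LL^N$, and a monoid morphism $\mu$ from $\Sigma^*$ to the $N\times N$ matrices over $\FF[y_1^{\pm1},\ldots,y_d^{\pm1}]$, such that $\CT(\alpha\,\mu(w)\,\gamma)$ is $1$ for $w\in\mathcal L$ and $0$ for $w\notin\mathcal L$.
\end{definition}

\begin{lemma}\label{lem:rep}
The language of a weakly-unambiguous PA $\AA$ has a representation of size $|Q|$.
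\end{lemma}

\begin{proof}
Let $C(\vect y)=\sum_{\vect v\in C}\vect y^{\vect v}$. Let $\alpha_\AA$ be the indicator of $q_I$, let $\gamma_\AA$ be $C(\vect y)$ times the indicator of $F$, and for $a\in\Sigma$ set
\[
\mu_\AA(a)_{q,q'}=\sum_{(q,(a,\vect v),q')\in\Delta}\vect y^{-\vect v}.
\]
Each run on $w$ from $q_I$ to $F$, of vector $\vect v$, contributes $\vect y^{-\vect v}C(\vect y)$ to $\alpha_\AA\,\mu_\AA(w)\,\gamma_\AA$. The constant term of this contribution is $1$ exactly when the run is accepting, and at most one run is.
\end{proof}

\begin{proposition}\label{prop:difference}
Let $\AA$ and $\BB$ be weakly-unambiguous PA of dimensions $d_\AA$ and $d_\BB$. Put $d=d_\AA+d_\BB$ and $M=|\AA|\,|\BB|\,\|\AA\|_\infty\|\BB\|_\infty$. Then $L(\AA)\setminus L(\BB)$ has a representation $(\alpha,\mu,\gamma)$ in $d$ variables, of size $N\leq2M$, such that:
\begin{enumerate}
\item for each letter $a$, the matrix $\mu(a)$ has maxdegree at most $M$;
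\item for some $D\neq0$, both $D$ and the entries of $D\gamma$ are polynomials of maxdegree at most $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $L(\AA)$ and $L(\BB)$ as in Lemma~\ref{lem:rep}, on disjoint sets of variables, and let
\[
\alpha=(\alpha_\AA,\ \alpha_\AA\otimes\alpha_\BB),\qquad
\mu=\begin{pmatrix}\mu_\AA&0\\0&\mu_\AA\otimes\mu_\BB\end{pmatrix},\qquad
\gamma=\begin{pmatrix}\gamma_\AA\\ \gamma_\AA\otimes\gamma_\BB\end{pmatrix}.
\]
The constant term of a product of series in disjoint variables is the product of their constant terms. So this triple represents the language with indicator $1_{L(\AA)}+1_{L(\AA)}1_{L(\BB)}$, which over $\FF$ is $L(\AA)\setminus L(\BB)$. Its size is $|Q_\AA|(1+|Q_\BB|)\leq2M$, and item~1 is clear.

As the presentation of the constraint of $\AA$ is unambiguous, its series is
$\sum_i\vect y^{\vect c_i}/\prod_{\vect v\in P_i}(1-\vect y^{\vect v})$.
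Let $D_\AA\neq0$ be the product of all these denominators. Then $D_\AA$ and $D_\AA\gamma_\AA$ are polynomial, of maxdegree at most $|\AA|\,\|\AA\|_\infty\leq M$. Define $D_\BB$ likewise. Since the variables are disjoint, $D=D_\AA D_\BB$ satisfies item~2.
\end{proof}

\section{An exchange identity and inherent weak-ambiguity}

Languages with a representation are constrained by the following identity.

\begin{lemma}\label{lem:exchange}
Let $(\alpha,\mu,\gamma)$ represent $\mathcal L$ with size $N$, and let $k>N^2$. Given words $g_0,\ldots,g_k$ and $s_1,\ldots,s_k$, put
$w_\sigma=g_0\,s_{\sigma(1)}\,g_1\cdots s_{\sigma(k)}\,g_k$
for each permutation $\sigma$ of $\{1,\ldots,k\}$. Then $\sum_\sigma\mu(w_\sigma)=0$. In particular, the number of $\sigma$ such that $w_\sigma\in\mathcal L$ is even.
\end{lemma}

\begin{proof}
The expression $\sum_\sigma\mu(g_0)X_{\sigma(1)}\mu(g_1)\cdots X_{\sigma(k)}\mu(g_k)$ is $\LL$-linear in each matrix $X_i$. It is therefore enough to show that it vanishes when each $X_i$ is one of the $N^2$ matrix units. In that case $X_i=X_j$ for some $i\neq j$, so the terms of $\sigma$ and $(i\,j)\circ\sigma$ are equal and cancel. For the last assertion, apply the additive map $X\mapsto\CT(\alpha X\gamma)$.
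\end{proof}

Before turning to inclusion, we apply this to the example of~\cite[Section~4.2]{BCKN}. Write $\underline n=a^nb$. The language $\leven$ consists of the words $\underline{n_1}\,\underline{n_2}\cdots\underline{n_{2m}}$, with all $n_i\geq1$, in which $n_{2j-1}=n_{2j}$ for some $j$. A PA accepts it by guessing $j$. A deterministic pushdown automaton accepts it by testing each pair in turn, so its generating series is algebraic.

\begin{theorem}\label{thm:leven}
No weakly-unambiguous PA accepts $\leven$.
\end{theorem}

\begin{proof}
Otherwise $\leven$ has a representation, of size $N$ say. Take an even $k>N^2$. The word
$\underline1\;\underline{\sigma(1)}\;\underline2\;\underline{\sigma(2)}\cdots\underline k\;\underline{\sigma(k)}$
lies in $\leven$ exactly when $\sigma$ has a fixed point. By inclusion--exclusion, there are $\sum_{j=1}^k(-1)^{j-1}k!/j!$ such permutations. The last term is $-1$ and the others are multiples of $k$. The total is odd, which contradicts Lemma~\ref{lem:exchange}.
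\end{proof}

\begin{remark}
Lemma~\ref{lem:rep} does not use semilinearity, so Theorem~\ref{thm:leven} remains true when the constraint is an arbitrary subset of $\NN^d$.
\end{remark}

\section{The shape of a least witness}
\label{sec:shape}

In this section, we show that some witness is a product of few powers of short words. We begin with a fact about words that have few factors.

\begin{lemma}\label{lem:periodic}
Let $k\geq1$. A word with at most $k$ distinct factors of length $k$ can be written $u_1u_2^{e}u_3u_4$, with $e\geq0$ and $|u_i|\leq k$ for all $i$.
\end{lemma}

\begin{proof}
Let the word be $a_1\cdots a_n$, where we may assume $n\geq k$, and put $\ell=n-k+1$. For $0\leq m\leq k$, let $\nu_m$ be the number of distinct factors of length $m$ that start at the positions $1,\ldots,\ell$. Since $1=\nu_0\leq\nu_1\leq\cdots\leq\nu_k\leq k$, we have $\nu_m=\nu_{m+1}$ for some $m<k$.

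Each of the words $s_i=a_i\cdots a_{i+m}$, for $1\leq i\leq\ell$, is then determined by its first $m$ letters. Hence $s_i$ determines $s_{i+1}$ for $i<\ell$. As the sequence $s_1,\ldots,s_\ell$ takes at most $k$ values, it is periodic after a preperiod, both of length at most $k$. Reading first letters gives $a_1\cdots a_\ell=u_1u_2^eu_3$, where $u_3$ is a prefix of $u_2$. The remaining $k-1$ letters form $u_4$.
\end{proof}

From now on, $\AA$, $\BB$, $d$, $M$, $N$, $D$ and $(\alpha,\mu,\gamma)$ are as in Proposition~\ref{prop:difference}, and we set
\begin{equation}\label{eq:parameters}
k=N^2+1,\qquad K=N^2(2kM+1)^d,\qquad h=4kK.
\end{equation}

\begin{proposition}\label{prop:shape}
If there is a witness, then there is one of the form $u_1^{e_1}\cdots u_h^{e_h}$, with $|u_i|\leq k$ for all $i$.
\end{proposition}

\begin{proof}
Order the alphabet, and let $w$ be the lexicographically least witness of some length. Applying $X\mapsto\CT(\alpha X\gamma)$ shows that
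\begin{equation}\label{eq:least}
\text{$\mu(w)$ is not a sum of matrices $\mu(w')$ with $|w'|=|w|$ and $w'<w$,}
\end{equation}
the empty sum included. This has two consequences for the factors of $w$ of length $k$, which we call \emph{blocks}.

\smallskip
\emph{(a) There are at most $K$ distinct blocks.} Their matrices have maxdegree at most $kM$, so they lie in an $\FF$-vector space of dimension $K$. If there were more blocks, a linear relation would express $\mu(s)$, for the largest block $s$ involved, as a sum of matrices of smaller blocks. Writing $w=gsg'$ and multiplying by $\mu(g)$ and $\mu(g')$ would contradict~\eqref{eq:least}.

\smallskip
\emph{(b) We cannot write $w=g_0s_1g_1\cdots s_kg_k$ with blocks $s_1>\cdots>s_k$.} Indeed, every permutation $\sigma\neq\mathrm{id}$ would give $w_\sigma<w$, because $\sigma(i)>i$ at the first index $i$ that $\sigma$ moves. By Lemma~\ref{lem:exchange}, $\mu(w)=\sum_{\sigma\neq\mathrm{id}}\mu(w_\sigma)$, which would contradict~\eqref{eq:least}.

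\smallskip
Now cut $w$ from left to right, each time removing the shortest prefix that contains $k$ distinct blocks. This gives $w=w_1\cdots w_Tw_{T+1}$, where each of $w_1,\ldots,w_T$ contains exactly $k$ distinct blocks and $w_{T+1}$ contains fewer.

Number the distinct blocks of $w$ in increasing order, and consider the $kT$ pairs $(t,j)$ such that $t\leq T$ and the $j$-th block occurs in $w_t$. By~(a), the sum $t+j$ takes at most $T+K$ values. Among pairs with the same sum, $j$ decreases strictly as $t$ increases, so by~(b) there are at most $k-1$ of them. Therefore $kT\leq(k-1)(T+K)$, that is, $T\leq(k-1)K$.

There are thus at most $kK$ pieces $w_t$, and each is a product of four powers by Lemma~\ref{lem:periodic}. We pad with empty words to obtain exactly $h$ powers.
\end{proof}

\section{Algorithmic consequence of characteristic 2}

It remains to bound the exponents. The counting series of the witnesses cannot be used for this modulo~2. For instance, the nonempty words with as many $a$'s as $b$'s are counted by $\sum_{n\geq1}\binom{2n}{n}x^{2n}$, which vanishes over $\FF$. Proposition~\ref{prop:shape} lets us give each power its own variable $z_i$ instead.

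Let $R=\FF[z_1,\ldots,z_h]$. Let $\Omega$ be the ring of power series in $x$ with coefficients in $R[[y_1,\ldots,y_d]][y_1^{-1},\ldots,y_d^{-1}]$; it is an integral domain. Taking the coefficient of $\vect y^{\vect0}$ defines an $R$-linear map $\CT:\Omega\to R[[x]]$. We treat the $z_i$ as scalars, so the maxdegree only takes $x,y_1,\ldots,y_d$ into account. The \emph{valuation} of a nonzero series of $R[[x]]$ is the least exponent of $x$ occurring in it.

\begin{lemma}\label{lem:halving}
Let $G,H\in\Omega$ with $H\neq0$, and suppose that $H$ and $HG$ are Laurent polynomials of maxdegree at most $\delta$. If $\CT(G)\neq0$, then its valuation is less than $2^r$, where $r=(2\delta+1)^{d+1}$.
\end{lemma}

\begin{proof}
Let $V$ be the set of all $G'\in\Omega$ such that $HG'$ is a Laurent polynomial of maxdegree at most $\delta$. As multiplication by $H$ is injective, it embeds $V$ in a free $R$-module of rank at most $r$. Series with distinct valuations are linearly independent over $R$. Hence the nonzero series in $\CT(V)$ have at most $r$ distinct valuations.

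We claim that if $n$ is one of these valuations, then so is $\lfloor n/2\rfloor$. Take $G'\in V$ such that $\CT(G')$ has valuation $n$, and a monomial $x^n\vect z^{\vect e}$ of $\CT(G')$. Let $\epsilon\in\{0,1\}$ and $\vect\eta\in\{0,1\}^h$ be the parities of $n$ and $\vect e$. Define $\Lambda:\Omega\to\Omega$ term by term, by
\[
x^{2m+\epsilon}\,\vect z^{2\vect i+\vect\eta}\,\vect y^{2\vect v}\longmapsto x^m\vect z^{\vect i}\vect y^{\vect v},
\]
all other monomials being sent to $0$. Over $\FF$, the square $H^2$ is the sum of the squares of the monomials of $H$, so
\[
H\,\Lambda(G')=\Lambda(H^2G')=\Lambda(H\cdot HG').
\]
The product $H\cdot HG'$ has maxdegree at most $2\delta$, and $\Lambda$ halves exponents. Thus $\Lambda(G')\in V$. Moreover, $\CT(\Lambda(G'))$ contains $x^m\vect z^{\vect i}$ exactly when $\CT(G')$ contains $x^{2m+\epsilon}\vect z^{2\vect i+\vect\eta}$. Its valuation is therefore $\lfloor n/2\rfloor$, which proves the claim.

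If $\CT(G)$ had valuation $n\geq2^r$, then $n,\lfloor n/2\rfloor,\ldots,\lfloor n/2^r\rfloor$ would be $r+1$ distinct valuations, which is impossible.
\end{proof}

We can now prove the main theorem of~\cite{BCKN}, with $\log M$ in place of $\log(dM)$.

\begin{theorem}\label{thm:inclusion}
Let $\AA$ and $\BB$ be weakly-unambiguous PA of dimensions $d_\AA$ and $d_\BB$. Put $d=d_\AA+d_\BB$ and $M=|\AA|\,|\BB|\,\|\AA\|_\infty\|\BB\|_\infty$. If $L(\AA)\setminus L(\BB)$ is nonempty, then it contains a word of length at most $2^{2^{O(d^2\log M)}}$.
\end{theorem}

\begin{proof}
Let $u_1,\ldots,u_h$ be given by Proposition~\ref{prop:shape}, and put $U_i=\mathrm{Id}-xz_i\,\mu(u_i)$. Over $\Omega$, this matrix has the inverse $\sum_{e\geq0}x^ez_i^e\,\mu(u_i^e)$. The series $G=\alpha\,U_1^{-1}\cdots U_h^{-1}\gamma$ therefore satisfies
\begin{equation}\label{eq:series}
\CT(G)=\sum_{\substack{\vect e\in\NN^h\\ u_1^{e_1}\cdots u_h^{e_h}\text{ is a witness}}}x^{e_1+\cdots+e_h}\,\vect z^{\vect e}.
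\end{equation}
This sum is nonempty and its monomials are pairwise distinct, so $\CT(G)\neq0$.

Let $H=D\prod_i\det U_i$, which is nonzero since it equals $D$ at $x=0$. In terms of adjugate matrices,
\[
HG=\alpha\,\adj(U_1)\cdots\adj(U_h)\,(D\gamma).
\]
Each $U_i$ has maxdegree at most $kM$, so $\det U_i$ and $\adj(U_i)$ have maxdegree at most $NkM$. Hence $H$ and $HG$ have maxdegree at most $\delta=(hNk+1)M$.

By Lemma~\ref{lem:halving}, some term of~\eqref{eq:series} has $e_1+\cdots+e_h<2^r$, where $r=(2\delta+1)^{d+1}$. The corresponding witness has length less than $W=k\,2^r$. Finally, $M\geq2$ because $\AA$ has a state and a nonempty constraint. From $N\leq2M$ and~\eqref{eq:parameters}, we get $k\leq M^{O(1)}$, then $h,\delta\leq M^{O(d)}$, and then $r\leq M^{O(d^2)}$. Thus $W\leq2^{M^{O(d^2)}}$.
\end{proof}

The decision procedure follows by the dynamic programming of~\cite{BCKN}, which we recall.

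\begin{corollary}\label{cor:time}
In the setting of Theorem~\ref{thm:inclusion}, whether $L(\AA)\subseteq L(\BB)$ can be decided in time $2^{2^{O(d^2\log M)}}$.
\end{corollary}

\begin{proof}
It suffices to check, for each $n\leq W$, that $L(\AA)$ and $L(\AA)\cap L(\BB)$ have equally many words of length $n$. By weak-unambiguity, this means counting the accepting runs of $\AA$, and the pairs of accepting runs of $\AA$ and $\BB$ on a common word.

By induction on the length, we tabulate the numbers of runs, and of pairs of runs, that start in the initial states and have given last states and given vectors. All coordinates are at most $WM$. There are thus $(WM)^{O(d)}$ entries, of $O(W\log M)$ bits, each a sum of at most $M$ earlier ones. We tabulate the constraints on the same range: $\vect v\in\vect c_i+P_i^*$ if and only if $\vect v=\vect c_i$ or $\vect v-\vect v'\in\vect c_i+P_i^*$ for some $\vect v'\in P_i$. Adding up the accepting entries gives the two counts, in total time $(WM)^{O(d)}\leq2^{M^{O(d^2)}}$.
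\end{proof}

\begin{remark}
Theorem~\ref{thm:inclusion} and Corollary~\ref{cor:time} extend to an arbitrary PA $\AA$. Take the transitions of $\AA$ as a new alphabet, and let each of them read its own name; this makes $\AA$ weakly-unambiguous. In $\BB$, replace each transition reading $a$ by one copy for each transition of $\AA$ reading $a$. Then $\BB$ remains weakly-unambiguous and $M$ is at most squared. The new witnesses are the accepting runs of $\AA$ on words outside $L(\BB)$.
\end{remark}

\section{Perspectives}

The number of powers in Proposition~\ref{prop:shape} is only singly exponential, and the second exponential comes entirely from Lemma~\ref{lem:halving}. We do not know whether it is necessary. Our proof says nothing about the differential equations satisfied by the generating series, for which the estimates of~\cite{BCKN} keep their own interest.

The method has two visible limits. Lemma~\ref{lem:exchange} fails in the presence of a stack, as $\leven$ shows. Also, languages with a representation are closed under Boolean operations, by the construction of Proposition~\ref{prop:difference}. The parity obstruction therefore cannot settle whether weakly-unambiguous PA are closed under union or complement, two questions left open in~\cite{BCKN}.

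\end{document}
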